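\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hr}{\hat\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Continuum flocks in second-order swarming models:\\ nonlinear stability in the plane and instability in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hydrodynamic equations for self-propelled agents that attract and repel each other but follow no alignment rule. Their flock solutions are compactly supported densities travelling at constant velocity. In the plane, we prove that the family of flocks is nonlinearly asymptotically stable for quadratic attraction combined with any power-law repulsion that is at most as singular as the Newtonian one. The perturbations of the density, the velocity and the free boundary need no symmetry, and the strength of self-propulsion is arbitrary. There is no spectral gap, and the rate of convergence is determined by the regularity of the data. In three or more dimensions, we prove for a general class of potentials that radial flocks filling a ball are nonlinearly unstable, even when they minimize the interaction energy.
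\end{abstract}

\section{Introduction}

Animal groups can travel for long times with a common velocity and a well-defined edge. One of the simplest models with this behaviour contains no alignment rule. Each agent accelerates or brakes towards a preferred speed and reacts only to the positions of the others:
\begin{equation}\label{micro}
\dot x_i=v_i,\qquad \dot v_i=(\alpha-\beta|v_i|^2)v_i-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j).
\end{equation}
Here $x_i,v_i\in\rr^d$, $\alpha,\beta>0$, and the radial potential $W$ is repulsive at short range and attractive at long range \cite{LRC,DCBC}. For large groups, \eqref{micro} is replaced by the hydrodynamic model \cite{LRC,CDMBC,CDP}
\begin{equation}\label{hydro}
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho v)&=0,\\
\partial_tv+v\cdot\nabla v&=(\alpha-\beta|v|^2)v-\nabla W*\rho\qquad\text{on }\operatorname{supp}\rho,
\end{aligned}
\end{equation}
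which governs the monokinetic solutions of its mean-field limit. The support of $\rho$ is one of the unknowns. We write $s=\sqrt{\alpha/\beta}$ for the preferred speed.

\begin{definition}
A flock solution of \eqref{hydro} is a pair $\rho=\hr(x-x^*-tm)$, $v=m$, where $|m|=s$ and the profile $\hr$ is a compactly supported probability density with $\nabla W*\hr=0$ on its support.
\end{definition}

For a fixed number of agents in the plane, Carrillo, Huang and Martin \cite{CHM}, following the linear analysis in \cite{ABCV}, proved that flocks are exponentially stable as a family. They assume that the configuration is a non-degenerate stable equilibrium of the first-order aggregation model, and that none of its vibrations is everywhere orthogonal to the heading. Popovici \cite{Pop} treated the degenerate case of a purely quadratic potential. Both arguments are finite-dimensional, and they leave open whether the macroscopic flock is stable.

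Three obstacles appear in the continuum. First, self-propulsion damps only the velocity component along the heading, so that fine transverse motions are almost undamped and the spectral gap closes. Second, every rearrangement of the agents that preserves $\hr$ is a neutral direction. Third, \eqref{hydro} has no pressure or viscosity to keep trajectories from crossing. Indeed, for Newtonian repulsion and quadratic confinement without friction, radial planar solutions stay smooth only under a very restrictive condition on the data \cite{CS}.

The long-time results that we know for related hydrodynamic systems use a dissipation acting in all directions. Linear friction is used in the one-dimensional theory of \cite{CCZ}, which is the closest earlier work at the continuum level, and in the convergence results of \cite{CCT} for given global solutions. Alignment is used in \cite{ST}, and viscosity in \cite{CDWZ}; see also the survey \cite{CCP}. Goudon and Mellet \cite{GM} describe the internal motion of a strongly interacting flock with linear drag on finite time intervals. To our knowledge, no compactly supported flock of \eqref{hydro} has been proved to be nonlinearly stable in dimension $d\ge2$.

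Our main result establishes this stability in the plane for the potentials
\begin{equation}\label{pot}
W(x)=\frac{|x|^2}{2}-\kappa\frac{|x|^b}{b},\qquad 0\le b<2,\quad\kappa>0,
\end{equation}
where $|x|^0/0$ means $\log|x|$. Up to scaling, $b=0$ is the log-Newtonian potential of \cite{FHK,BLL,CHM}, whose flock is a uniform disk. \emph{Every small and sufficiently smooth perturbation of a planar flock generates a global classical solution, which converges to a nearby flock.} The rate is algebraic for data of finite regularity and faster than any power for smooth data.

Our second result shows that the restriction to the plane is necessary. \emph{For $d\ge3$, an arbitrarily weak swirl about the heading prevents relaxation to a flock}, for a general class of potentials and radial profiles. Hence the principle of \cite{CHM}, that a flock inherits stability from its spatial configuration, fails for continuum flocks in space. A finite-dimensional precursor is the family of helical solutions noted in \cite{Pop} for the quadratic potential.

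The planar proof measures frequency by polynomial degree. It is classical that Newtonian and Riesz potentials of suitably weighted polynomials on a ball are again polynomials \cite{Esh,DKK}, and this has been used to compute flock profiles \cite{GCO}. We observe that every Taylor coefficient of the \emph{nonlinear} force acts on degrees like a pointwise product. This gives estimates without loss of derivatives up to the free boundary. The linearization splits into finite blocks, which we compute through the singular value decomposition of the Radon transform \cite{Dav}, and each block is damped at a rate that is polynomial in its degree. We then exchange regularity for decay, as Elgindi \cite{El} did for another equation with anisotropic damping.

Section 2 states the results. Section 3 estimates the nonlinear force. Section 4 removes the symmetries and proves decay for the linearized system. The stability theorem is proved in Section 5 and the instability theorem in Section 6.

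\section{Main Result}

Let $B$ be the closed unit ball of $\rr^d$. We choose the unit of length so that the profile is supported on $B$.

\begin{assumption}
There are $b\in[0,2)$ and $C>0$ such that:
\begin{itemize}
\item {\rm\bf(A1)} $W$ is radial, bounded below on bounded sets and $C^2$ away from the origin, with $|D^2W(z)|\le C|z|^{b-d}$ for $0<|z|\le1$.
\item {\rm\bf(A2)} $\hr$ is a radial probability density on $B$, with $C^{-1}\le\hr\le C(1-|x|^2)^{-b/2}$ and $\nabla W*\hr=0$ in $B$.
\end{itemize}
\end{assumption}

A ball of radius $r$ then has $\hr$-mass at most $Cr^{d-b/2}$. Summing over dyadic annuli gives
\begin{equation}\label{schur}
\sup_{x\in B}\int|x-y|^{b-d}\hr(y)\dd y<\infty\qquad\text{if }b>0.
\end{equation}
We write $\mean f=\int f\hr$, and denote by $\scal\cdot\cdot$ and $\norm\cdot$ the scalar product and norm of $L^2(\hr)$.

We label the agents by points $x\in B$ and let $X(t,x)$ be their positions, so that $\rho(t)=X(t)_\#\hr$ and $v(t)\circ X(t)=\dot X(t)$. System \eqref{hydro} becomes
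\begin{equation}\label{lagr}
\ddot X=(\alpha-\beta|\dot X|^2)\dot X+F[X],\qquad F[X](x)=-\int\nabla W(X(x)-X(y))\hr(y)\dd y .
\end{equation}

\begin{definition}
A classical solution on an interval $I$ is a solution $X\in C^1(I;C^1(B))\cap C^2(I;C^0(B))$ of \eqref{lagr} such that each $X(t)$ is a $C^1$ embedding. A relabelling is a $C^1$ diffeomorphism $\eta$ of $B$ with $\eta_\#\hr=\hr$. The family of flock solutions is
\[
\mathcal Z_F=\{x^*+tm+\eta:\ x^*\in\rr^d,\ |m|=s,\ \eta\text{ a relabelling}\}.
\]
\end{definition}

The force is invariant under translations and commutes with orthogonal maps. Moreover, $F[X\circ\eta]=F[X]\circ\eta$ for every relabelling $\eta$.

\begin{lemma}\label{l-unique}
Under {\rm\bf(A1)--(A2)}, classical solutions are determined by their initial data.
\end{lemma}

\begin{proof}
Let $X,X'$ be two solutions on a compact time interval, and put $\delta=\norm{X-X'}_{C^0}$. The vectors $z=X(x)-X(y)$ and $z'=X'(x)-X'(y)$ have lengths comparable to $r=|x-y|$, and $|z-z'|\le C\min(\delta,r)$. Joining them by a path that stays at distance at least $r/C$ from the origin, we get $|\nabla W(z)-\nabla W(z')|\le Cr^{b-d}\min(\delta,r)$. Hence
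\[
\norm{F[X]-F[X']}_{C^0}\le C\delta\log(e+1/\delta),
\]
by \eqref{schur} if $b>0$ and by the boundedness of $\hr$ if $b=0$. Osgood's lemma concludes the proof.
\end{proof}

Now let $d=2$ and let $W$ be given by \eqref{pot}. A change of the unit of length affects only $\kappa$ and $\beta$, so we may take
\begin{equation}\label{profile}
\kappa=\frac{4\sin(\pi b/2)}{\pi b(2-b)},\qquad \hr(x)=\frac\lambda\pi(1-|x|^2)^{-b/2},\qquad\lambda=1-\frac b2,
\end{equation}
with $\kappa=1$ for $b=0$. This profile is the known minimizer of the interaction energy, see \cite{CH,FM} and the references there. We only need that it is stationary, which is checked in Lemma \ref{l-poly}.

\begin{definition}[Notation]
Let $\cP_n$ be the space of polynomials of degree at most $n$, and let $\cV_n$ be the orthogonal complement of $\cP_{n-1}$ in $\cP_n\subset L^2(\hr)$. The orthogonal projections onto $\cP_n$ and $\cV_n$ are $S_n$ and $P_n$. For $k\ge0$, the space $H_k$ is defined by the norm
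\[
\norm f_k^2=\scal ff_k=\sum_{n\ge0}(1+n)^{2k}\norm{P_nf}^2 .
\]
Vector-valued functions are treated componentwise.
\end{definition}

These norms measure smoothness up to the boundary and impose no boundary condition. Indeed, the operator
\[
\Lambda f=-\hr^{-1}\nabla\cdot\big(\hr\,(I-x\otimes x)\nabla f\big)=-\Delta f+(x\cdot\nabla)^2f+2\lambda\,x\cdot\nabla f
\]
is symmetric and preserves each $\cP_n$, so it equals $n(n+2\lambda)$ on $\cV_n$. With $x^\perp=(-x_2,x_1)$, this gives
\begin{equation}\label{dirichlet}
\int\big((1-|x|^2)|\nabla f|^2+|x^\perp\cdot\nabla f|^2\big)\hr=\sum_n n(n+2\lambda)\norm{P_nf}^2,
\end{equation}
and $\norm f_k\le C_k\norm f_{C^k}$ for integer $k$.

In the other direction, Markov's inequality on the disk \cite{Kel} states that $\max|\nabla q|\le n^2\max|q|$ for $q\in\cP_n$. Thus $|q|\ge\frac12\max|q|$ on a set of area at least $c(1+n)^{-4}$, and $\norm q_{C^j}\le C_j(1+n)^{2+2j}\norm q$. In particular $\bigcap_kH_k=C^\infty(B)$, and
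\begin{equation}\label{embed}
\norm f_{C^2}+\sum_n(1+n)^2\norm{P_nf}_{C^1}\le C\norm f_7 .
\end{equation}

\begin{theorem}\label{t-main}
Let $d=2$, $0\le b<2$ and $\alpha,\beta>0$, and let $W$ and $\hr$ be given by \eqref{pot} and \eqref{profile}. Let
\[
k>13+\frac{13b}2,\qquad\text{so that}\qquad \gamma_k:=\frac{k-7-b/2}{2+2b}>3 .
\]
There are $\eps_0,C>0$ with the following property. If $|m_0|=s$ and
\[
\eps:=\norm{X_0-\id}_k+\norm{V_0-m_0}_k\le\eps_0,
\]
then \eqref{lagr} has a unique classical solution on $[0,\infty)$ with $(X,\dot X)(0)=(X_0,V_0)$. There is a flock $x^*+tm+\eta^*\in\mathcal Z_F$ with $|x^*|+|m-m_0|+\norm{\eta^*-\id}_{C^2}\le C\eps$ such that
\begin{equation}\label{rates}
\begin{aligned}
\norm{\dot X(t)-m}_{C^2}&\le C\eps(1+t)^{-\gamma_k},\\
\norm{X(t)-x^*-tm-\eta^*}_{C^2}&\le C\eps(1+t)^{1-\gamma_k}.
\end{aligned}
\end{equation}
If the data are also $C^\infty$, both quantities decay faster than any power of $t$. The exponent $\gamma_k$ in \eqref{rates} cannot be replaced by any number larger than $k/2$.
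\end{theorem}

Smallness in $C^{14}$ is enough for the log-Newtonian potential, and smallness in $C^{26}$ is enough for every $b$. In Eulerian terms, \eqref{rates} says that $v\to m$ in $C^2$, that the free boundary converges in $C^2$ to a travelling unit circle, and that the recentred density converges to $\hr$ in every Wasserstein distance.

\begin{remark}
The theorem covers all small smooth perturbations of the support and of the density with the same mass and boundary behaviour. These are the densities $\Psi_\#((1+f)\hr)$ with $\Psi-\id$ and $f$ small in $C^\infty(B)$ and $\mean f=0$. To see this we follow Moser \cite{Mos}. The field $\xi=(I-x\otimes x)\nabla\Lambda^{-1}f$ is smooth and tangent to $\partial B$, and $-\nabla\cdot(\hr\xi)=f\hr$. Hence the flow of $\xi/(1+\tau f)$, $0\le\tau\le1$, carries $\hr$ to $(1+f)\hr$. Composing it with $\Psi$ gives $X_0$.
\end{remark}

In higher dimensions the conclusion is reversed, and no explicit formula for $W$ or $\hr$ is needed.

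\begin{theorem}\label{t-unstable}
Let $d\ge3$ and $\alpha,\beta>0$, and assume {\rm\bf(A1)--(A2)}. Let $\eps\ne0$, and suppose that $X$ is a classical solution on $[0,\infty)$ with
\[
X(0,x)=x,\qquad\dot X(0,x)=se_1+\eps(0,-x_3,x_2,0,\dots,0).
\]
\begin{itemize}
\item[(i)] If the diameter of the support stays bounded, then $\inf_{t\ge0}\norm{\dot X-\mean{\dot X}}>0$.
\item[(ii)] There is no constant $L$ such that, for every $t\ge0$ and some relabelling $\eta_t$, the map $X(t)\circ\eta_t$ is $L$-bi-Lipschitz and $\dot X(t)\circ\eta_t$ is $L$-Lipschitz.
\end{itemize}
\end{theorem}

These data are arbitrarily close to a flock in $C^\infty$. Nevertheless, they either have no global classical solution, or the solution leaves a fixed $C^1$ neighbourhood of $\mathcal Z_F$, even modulo relabellings. The theorem applies, for instance, to the uniform ball for Newtonian repulsion and quadratic attraction.

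In Sections 3--5 we work in the setting of Theorem \ref{t-main}. Constants may depend on $b$, $\alpha$ and $\beta$.

\section{The Interaction Force and Polynomial Degree}

We write $\nabla W(z)=z-g(z)$ with $g(z)=\kappa|z|^{b-2}z$. The following version of the classical polynomial property allows an arbitrary angular dependence of the kernel.

\begin{lemma}\label{l-poly}
Let $\phi$ be odd, homogeneous of degree $b-1$ and continuous away from the origin. If $q\in\cP_n$, then $\phi*(q\hr)$ agrees on $B$ with an element of $\cP_{n+1}$. Moreover, $g*\hr(x)=x$ on $B$, so that $F[\id]=0$.
\end{lemma}

\begin{proof}
By continuity we may assume $|x|<1$. Put $y=x+r\omega$ with $r\in\rr$ and $\omega=(\cos\theta,\sin\theta)$. Then $1-|y|^2=(r_+-r)(r-r_-)$, where $r_-<0<r_+$ and
\begin{equation}\label{roots}
r_++r_-=-2x\cdot\omega,\qquad r_+r_-=|x|^2-1 .
\end{equation}
Expanding $q(y)$ in powers of $r$, we get
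\begin{gather*}
\phi*(q\hr)(x)=-\frac\lambda{2\pi}\sum_{j=0}^n\int_0^{2\pi}\phi(\omega)\frac{(\omega\cdot\nabla)^jq(x)}{j!}\,I_j\dd\theta,\\
I_j=\int_{r_-}^{r_+}\frac{\operatorname{sgn}(r)|r|^b\,r^j}{((r_+-r)(r-r_-))^{b/2}}\dd r .
\end{gather*}
If $b=0$, then $I_j=(r_+^{j+1}+r_-^{j+1})/(j+1)$. If $b>0$, consider
\[
\Phi(\zeta)=(1-r_+/\zeta)^{-b/2}(1-r_-/\zeta)^{-b/2}.
\]
This function is holomorphic off $[r_-,r_+]$, and its jump across that segment is
\[
\Phi(r-i0)-\Phi(r+i0)=2i\sin(\pi b/2)\operatorname{sgn}(r)|\Phi(r)|.
\]
Integrating $\zeta^j\Phi$ around the segment shows that $I_j$ is $\pi/\sin(\pi b/2)$ times the coefficient of $\zeta^{-j-1}$ in the expansion of $\Phi$ at infinity.

In both cases $I_j$ is a symmetric homogeneous polynomial of degree $j+1$ in $r_\pm$. By \eqref{roots}, it is a polynomial of degree at most $j+1$ in $x$, which proves the first claim. The second follows from \eqref{profile} and $I_0=-\pi b\,x\cdot\omega/\sin(\pi b/2)$, read as $-2x\cdot\omega$ for $b=0$.
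\end{proof}

By analyticity and homogeneity, $|D^pg(z)|\le p!\,C^p|z|^{b-1-p}$ for $p\ge1$. Therefore $F$ is analytic from a $C^1$ neighbourhood of $\id$ to $C^0$. With $\delta h=h(x)-h(y)$, its expansion is
\begin{gather}
F[\id+h]=-Kh+\sum_{p\ge2}F_p(h,\dots,h),\qquad Kh=h-\mean h-F_1(h),\label{taylor}\\
F_p(h_1,\dots,h_p)(x)=\frac1{p!}\int D^pg(x-y)[\delta h_1,\dots,\delta h_p]\,\hr(y)\dd y .\nonumber
\end{gather}

\begin{lemma}\label{l-multi}
For all $p,n\ge1$ and $h\in\cP_n^2$ we have $F_p(h,\dots,h)\in\cP_{pn}^2$. Moreover,
\begin{equation}\label{multi}
\norm{F_p(h_1,\dots,h_p)}\le C^p\norm{h_1}\prod_{i=2}^p\norm{h_i}_{C^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=x-y$. If $h\in\cP_n^2$, then $\delta h=M(x,y)z$, where $M=\int_0^1Dh(y+\tau z)\dd\tau$ has total degree at most $n-1$. Thus $D^pg(z)[\delta h,\dots,\delta h]$ is a finite sum of terms $\phi(z)q(x,y)$, where $q$ has total degree at most $p(n-1)$ and $\phi$ is a $p$-th derivative of $g$ times a monomial of degree $p$. Each such $\phi$ is odd and homogeneous of degree $b-1$. By Lemma \ref{l-poly}, the integral has degree at most $p(n-1)+1\le pn$.

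To prove \eqref{multi}, normalize $\norm{h_i}_{C^2}=1$ for $i\ge2$. If $b>0$, then
\[
|F_p(x)|\le C^p\int|x-y|^{b-2}\big(|h_1(x)|+|h_1(y)|\big)\hr(y)\dd y,
\]
and \eqref{multi} follows from \eqref{schur} and Schur's test.

If $b=0$, we identify $\rr^2$ with $\mathbb C$. Then $g(z)=1/\bar z$ and
\[
\overline{F_p(x)}=\frac{(-1)^p}\pi\int_B\frac{\delta h_1}{z^2}\prod_{i=2}^p\frac{\delta h_i}z\dd y,\qquad
\frac{\delta h_i}z=\partial h_i(x)+\bar\partial h_i(x)\frac{\bar z}z+O(|z|).
\]
The kernel multiplying $\delta h_1$ is therefore $\sum_{l<p}c_l(x)\bar z^l/z^{l+2}+O(C^p|z|^{-1})$, with $\sum_l\norm{c_l}_{C^0}\le C^p$. Schur's test bounds the remainder. Principal value convolution with $\bar z^l/z^{l+2}$ has a Fourier multiplier of modulus $\pi/(l+1)$, which bounds the contribution of $h_1(y)$. The contribution of $h_1(x)$ vanishes for $|x|<1$, because
\[
\mathrm{p.v.}\!\int_B\frac{\bar z^l}{z^{l+2}}\dd y=\frac12\int_0^{2\pi}e^{-2i(l+1)\theta}\log|r_+r_-|\dd\theta=0
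\]
by \eqref{roots}.
\end{proof}

These two properties are enough to estimate the force without loss of derivatives.

\begin{lemma}\label{l-tame}
Let $p\ge2$ and let $G$ be a symmetric $p$-linear map on $C^2(B)$. Write $G(f)=G(f,\dots,f)$. Suppose that $G(\cP_n)\subset\cP_{pn}$ for $n\ge1$, and that
\[
\norm{G(f_1,\dots,f_p)}\le A\norm{f_1}\prod_{i\ge2}\norm{f_i}_{C^2}.
\]
Then for $k\ge7$, with $C$ independent of $k$ and $p$,
\[
\norm{G(f)}_k\le C_k\,A\,p^{k+1}(C\norm f_7)^{p-1}\norm f_k .
\]
\end{lemma}

\begin{proof}
Exchanging the order of summation shows that $\norm f_k^2$ is comparable to
\[
\norm f^2+\sum_{l\ge1}l^{2k-1}\norm{f-S_lf}^2 .
\]
For $l\ge pn$ we have $G(S_nf)\in\cP_l$. By multilinearity and \eqref{embed},
\[
\norm{G(f)-S_lG(f)}\le\norm{G(f)-G(S_nf)}\le pA(C\norm f_7)^{p-1}\norm{f-S_nf}.
\]
Use this bound for $pn\le l<p(n+1)$ and sum over $n\ge1$. For $l<p$, use $\norm{G(f)}\le A(C\norm f_7)^{p-1}\norm f$.
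\end{proof}

\section{Reduced Dynamics and its Linearization}

The operator $-K$ is the continuum analogue of the Jacobian of the first-order model in \cite{CHM}. To describe its kernel, we call a field $u\in C^1(B)$ \emph{solenoidal} if $\nabla\cdot(\hr u)=0$ in the sense of distributions on $\rr^2$.

A solenoidal field is tangent to $\partial B$. For $b=0$ this is the boundary part of the equation, and for $b>0$ it follows from the interior identity $(1-|x|^2)\nabla\cdot u+b\,x\cdot u=0$. Hence the flow of $u$ consists of relabellings, and $u\cdot\nabla$ is skew-symmetric in $L^2(\hr)$.

We use the Gegenbauer polynomials $C_n^\lambda$, which are orthogonal for the probability measure $\mu$ proportional to $(1-\tau^2)^{\lambda-1/2}\dd\tau$ on $[-1,1]$. We recall from \cite[Chapters 10 and 18]{NIST} that
\begin{gather}
C_n^\lambda(\cos\theta)=\sum_{j=0}^n\sigma_je^{i(n-2j)\theta},\qquad\sigma_j=a_ja_{n-j},\qquad a_j=\frac{\Gamma(j+\lambda)}{\Gamma(\lambda)\,j!},\label{geg1}\\
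\int (C_n^\lambda)^2\dd\mu=\frac{\lambda\,C_n^\lambda(1)}{n+\lambda},\qquad
\int e^{-ir\tau}C_n^\lambda(\tau)\dd\mu=c_\lambda(-i)^nC_n^\lambda(1)\frac{J_{n+\lambda}(r)}{r^\lambda},\label{geg2}
\end{gather}
where the Bessel functions satisfy $\int_0^\infty J_\nu(r)^2r^{-1}\dd r=1/(2\nu)$. The sequence $a_j$ is non-increasing and comparable to $(1+j)^{-b/2}$. Thus, for $n\ge1$,
\begin{equation}\label{sigma}
cn^{-b}\le\sigma_j\le1,\qquad\sigma_0\le\sigma_1/\lambda .
\end{equation}
In the linear analysis we allow complex scalars.

\begin{lemma}\label{l-K}
The operator $K$ is bounded, symmetric and non-negative on $L^2(\hr)$. It vanishes on constants and preserves each $\cV_n^2$. For $n\ge1$, its kernel in $\cV_n^2$ consists of the solenoidal fields, and its other eigenvalues there lie in $[cn^{-b},2]$.

Moreover, there are an orthonormal basis $Z_0,\dots,Z_n$ of $\cV_n$ and a linear map $Y:\cV_n\to L^2(\mathrm d\theta/2\pi)$ such that
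\begin{equation}\label{Kformula}
YZ_j=\sqrt{\sigma_j}\,e^{i(n-2j)\theta},\qquad K=2\,Y^*(\omega\otimes\omega)Y\quad\text{on }\cV_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity $\scal{Kh}{h'}=\frac12\iint D^2W(x-y)[\delta h,\delta h']\hr(x)\hr(y)$, for real $C^1$ fields, gives symmetry. By Lemma \ref{l-multi}, $K$ is bounded and preserves each $\cP_n^2$, hence each $\cV_n^2$.

Since $g*\hr=x$ on $B$, we have $Kh+\mean h=Dg*(\hr h)$ inside $B$, where $Dg$ is the distributional derivative. Its Fourier transform $\mathcal F(Dg)$ is a positive multiple of $|\xi|^{-2-b}\xi\otimes\xi$. For polynomial $h$ we obtain
\begin{equation}\label{fourier}
\scal{Kh}h+|\mean h|^2=c\int_{\rr^2}|\xi|^{-2-b}\,|\xi\cdot\mathcal F(\hr h)(\xi)|^2\dd\xi .
\end{equation}
For $b>0$, Parseval's formula is justified by the Hardy--Littlewood--Sobolev inequality, as $\hr\in L^{4/(2+b)}$. Since $\mean h=0$ on $\cV_n^2$ for $n\ge1$, this proves non-negativity and identifies the kernel.

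The image of $\hr$ under $x\mapsto x\cdot\omega$ is $\mu$. Let $q_n$ be $C_n^\lambda$ normalized in $L^2(\mu)$. The $\hr$-average of $(x\cdot\omega)^i(x\cdot\omega^\perp)^j$ over the chord $\{x\cdot\omega=\tau\}$ is zero for odd $j$, and a multiple of $\tau^i(1-\tau^2)^{j/2}$ for even $j$. So averaging over chords does not raise degrees. It follows that $q_n(x\cdot\omega)\in\cV_n$, and that the chord average of $f\in\cV_n$ is
\begin{equation}\label{chord}
\scal f{q_n(x\cdot\omega)}\,q_n(\tau).
\end{equation}
Letting $\tau\to1$ gives $\scal f{q_n(x\cdot\omega)}=f(\omega)/q_n(1)$. Define
\[
Yf(\theta)=C_n^\lambda(1)^{1/2}\scal f{q_n(x\cdot\omega)} .
\]
Taking $f=q_n(x\cdot\omega')$ shows that $YY^*$ is convolution with $C_n^\lambda(\cos\theta)$. By \eqref{geg1}, the $n+1$ functions $Z_j=\sigma_j^{-1/2}Y^*e^{i(n-2j)\theta}$ form an orthonormal basis of $\cV_n$ and satisfy the first identity in \eqref{Kformula}.

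By \eqref{chord} and \eqref{geg2}, for $h\in\cV_n^2$,
\[
|\omega\cdot\mathcal F(\hr h)(r\omega)|^2=c\,(n+\lambda)\,r^{-2\lambda}J_{n+\lambda}(r)^2\,|\omega\cdot Yh(\theta)|^2,
\]
with $c$ independent of $n$. As $1-b-2\lambda=-1$, the right-hand side of \eqref{fourier} equals $c'\int|\omega\cdot Yh|^2\dd\theta/2\pi$, with $c'$ independent of $n\ge0$. The case $n=0$ gives $c'=2$, which proves \eqref{Kformula}.

Finally, the non-zero eigenvalues of $K$ on $\cV_n^2$ are those of $2(\omega\cdot Y)(\omega\cdot Y)^*$. This is convolution with $2\cos\theta\,C_n^\lambda(\cos\theta)$. Its non-zero eigenvalues are $\sigma_{j-1}+\sigma_j$ for $0\le j\le n+1$, where $\sigma_{-1}=\sigma_{n+1}=0$.
\end{proof}

We now remove translations, rotations and relabellings. We let their parameters follow evolution equations, chosen so that the neutral directions become damped. By rotation invariance we assume $m_0=se_1$. Let $\Pi$ be the orthogonal projection onto $\ker K$, let $Q=e_1\otimes e_1$, and let $R(\varphi)$ be the rotation by the angle $\varphi$. For a pair of fields $U=(h,w)$, set
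\[
\Omega=\mean{w\cdot e_2}/s,\qquad u=\Pi(w+h)-\mean{w+h}-\Omega\,x^\perp .
\]
If $U\in H_7$, then $u$ is solenoidal by Lemma \ref{l-K} and \eqref{embed}. Also $\norm u_k\le C_k\norm U_k$. The reduced system is
\begin{equation}\label{reduced}
\partial_tU+u\cdot\nabla U=\cL U+\cN(U),
\end{equation}
where
\begin{gather*}
\cL U=\begin{pmatrix}w-\Pi(w+h)\\ -Kh-2\alpha Qw-\mean{w\cdot e_2}e_2\end{pmatrix},\\
\cN(U)=\begin{pmatrix}-\Omega h^\perp\\ -\Omega w^\perp-\beta s|w|^2e_1-\beta(2s\,w\cdot e_1+|w|^2)w+\sum_{p\ge2}F_p(h,\dots,h)\end{pmatrix}.
\end{gather*}
Lemma \ref{l-tame} applies to every term of $\cN$. Summing in $p$, we find $\eps_1>0$, independent of $k$, such that
\begin{equation}\label{tame}
\norm{\cN(U)}_k\le C_k\norm U_7\norm U_k\qquad\text{if }\norm U_7\le\eps_1\text{ and }k\ge7 .
\end{equation}
We take $\eps_1$ so small that, under the same condition, \eqref{taylor} holds and $\norm h_{C^1}\le\frac12$.

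\begin{lemma}\label{l-change}
Let $U\in C^1([0,\infty);H_7)$ solve \eqref{reduced} with $\norm U_7\le\eps_1$. Define $\varphi$, $x_c$ and $\eta$ by
\[
\dot\varphi=\Omega,\qquad\dot x_c=R(\varphi)(se_1+\mean{w+h}),\qquad\dot\eta=u\circ\eta,
\]
with initial values $0$, $0$ and $\id$. Then $X=x_c+R(\varphi)(\id+h)\circ\eta$ is a classical solution of \eqref{lagr}, and $\dot X=R(\varphi)(se_1+w)\circ\eta$.
\end{lemma}

\begin{proof}
Each $\eta(t)$ is a relabelling. We have
\[
\dot X=\dot x_c+R(\varphi)\big(\Omega x^\perp+\Omega h^\perp+u+\partial_th+u\cdot\nabla h\big)\circ\eta,
\]
and the first row of \eqref{reduced} gives the stated velocity. Differentiating again and using the second row, we get
\[
\ddot X=R(\varphi)\big(-\beta(2s\,w\cdot e_1+|w|^2)(se_1+w)+F[\id+h]\big)\circ\eta .
\]
This is \eqref{lagr}, because $\alpha=\beta s^2$ and $F[X]=R(\varphi)F[\id+h]\circ\eta$.
\end{proof}

Hypothesis (H5) of \cite{CHM} excludes vibrations that are everywhere orthogonal to the heading. The next lemma proves this property for the continuum flock, in a quantitative form that includes the kernel of $K$.

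\begin{lemma}\label{l-obs}
For $n\ge1$, $\nu\ge0$ and $w\in\cV_n^2$,
\[
\norm w\le Cn^{1+b}\big(\norm{(K-\nu)w}+(1+\nu)\norm{Qw}\big).
\]
\end{lemma}

\begin{proof}
Since $\norm{(K-\nu)Qw}\le(2+\nu)\norm{Qw}$, it suffices to treat $w=fe_2$. Write $f=\sum_jy_j\sigma_j^{-1/2}Z_j$, and put $y_{-1}=y_{n+1}=0$. We have $2(\omega\otimes\omega)e_2=(\sin2\theta,1-\cos2\theta)$. By \eqref{Kformula}, the coefficients of $Z_j$ in the two components of $(K-\nu)w$ are
\[
r_j=\sqrt{\sigma_j}\,\frac{y_{j+1}-y_{j-1}}{2i},\qquad
r_j'=\sqrt{\sigma_j}\left(\Big(1-\frac\nu{\sigma_j}\Big)y_j-\frac{y_{j+1}+y_{j-1}}2\right).
\]
Let $S=\sum_{j=0}^n\sigma_j^{-1/2}(|r_j|+|r_j'|)$. The formula for $r_j$ gives $|y_j|\le2S$ for odd $j\le n+1$, and $|y_j-y_0|\le2S$ for even $j\le n+1$.

It remains to bound $y_0$. If $\nu\ge2\sigma_0$, the formula for $r_0'$ gives $|y_0|\le2S$. Otherwise $\nu/\sigma_1\le2/\lambda$ by \eqref{sigma}, and the formula for $r_1'$ gives $|y_0+y_2|\le CS$, hence $|y_0|\le CS$. So $\max_j|y_j|\le CS$. By the Cauchy--Schwarz inequality and \eqref{sigma},
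\[
\norm f\le CS\Big(\sum_j\sigma_j^{-1}\Big)^{1/2}\le C\Big(\sum_j\sigma_j^{-1}\Big)\norm{(K-\nu)w}\le Cn^{1+b}\norm{(K-\nu)w}.\qedhere
\]
\end{proof}

We convert this into decay with the following theorem of Wei \cite{Wei}. If $A$ is an operator on a finite-dimensional Hilbert space such that $\operatorname{Re}\scal{Af}f\le0$ and $\norm{(A-i\tau)f}\ge\psi\norm f$ for all $f$ and all $\tau\in\rr$, then $\norm{e^{tA}}\le e^{\pi/2-\psi t}$ for $t\ge0$. Define
\[
E_k(U)=\big(\norm w_k^2+\scal{Kh}h_k\big)^{1/2}.
\]

\begin{lemma}\label{l-decay}
For $k\ge8$ and $t\ge0$, with $\gamma_k$ given by the formula in Theorem \ref{t-main},
\[
\norm{e^{t\cL}U}_7\le C_k(1+t)^{-\gamma_k}E_k(U)+e^{-t}\norm h_7 .
\]
In particular, $\norm{e^{t\cL}U}_7\le C\norm U_8$.
\end{lemma}

\begin{proof}
The operator $\cL$ commutes with each $P_n$. The component $\Pi h$ decays like $e^{-t}$, and the block $n=0$ decays exponentially. For $n\ge1$, put $z=K^{1/2}h$. The pair $(z,w)\in K\cV_n^2\times\cV_n^2$ evolves with the generator
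\[
A(z,w)=(K^{1/2}w,\,-K^{1/2}z-2\alpha Qw),
\]
which is dissipative and bounded uniformly in $n$. Suppose that $\norm z^2+\norm w^2=1$ and
\begin{equation}\label{resolvent}
K^{1/2}w-i\tau z=f_1,\qquad -K^{1/2}z-2\alpha Qw-i\tau w=f_2,
\end{equation}
where $(f_1,f_2)$ has norm $\delta$. We claim that $\delta\ge cn^{-2-2b}$. We may assume $\delta\le1$, and then $|\tau|\le C$.

Pair the two equations with $z$ and $w$ respectively. Adding the real parts and subtracting the imaginary parts gives
\[
2\alpha\norm{Qw}^2\le\delta,\qquad|\tau|\,\big|\norm z^2-\norm w^2\big|\le\delta .
\]
Eliminating $z$ from \eqref{resolvent} gives $(K-\tau^2)w=K^{1/2}f_1-i\tau(f_2+2\alpha Qw)$. By Lemma \ref{l-obs}, $\norm w\le Cn^{1+b}\sqrt\delta$, which proves the claim if $\norm w\ge\frac12$. If $\norm w<\frac12$, then $|\tau|\le2\delta$, and \eqref{resolvent} yields $\norm{K^{1/2}z}\le C\sqrt\delta$. Lemma \ref{l-K} now gives $\frac12\le\norm z\le Cn^{b/2}\sqrt\delta$, and the claim follows again.

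By Wei's theorem, $\norm{e^{tA}}\le C\exp(-ctn^{-2-2b})$. To finish, use $\norm{(I-\Pi)h}\le Cn^{b/2}\norm z$ and
\[
n^{7+b/2-k}\exp(-ctn^{-2-2b})\le C_k(1+t)^{-\gamma_k},
\]
and sum the squares over $n$.
\end{proof}

\section{Proof of the main result}

The transport term in \eqref{reduced} is the only one not yet estimated.

\begin{lemma}\label{l-transport}
Let $u$ be a solenoidal polynomial field, let $f$ be a polynomial and let $k\ge7$. Put $D=\norm u_7\norm f_k+\norm u_k\norm f_7$. Then
\begin{equation}\label{transport}
\norm{u\cdot\nabla f}_{k-1}\le C_kD,\qquad|\scal{u\cdot\nabla f}f_k|\le C_kD\norm f_k .
\end{equation}
Moreover, for every polynomial field $h$,
\begin{equation}\label{commutator}
K(u\cdot\nabla h)-u\cdot\nabla(Kh)=2F_2(u,h).
\end{equation}
\end{lemma}

\begin{proof}
Write $u_j=P_ju$, $f_n=P_nf$ and $\phi_l=P_l\phi$, where $\phi$ is a polynomial. Each $u_j$ is solenoidal by Lemma \ref{l-K}. Put
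\[
T_{jnl}=\scal{u_j\cdot\nabla f_n}{\phi_l}=-\scal{f_n}{u_j\cdot\nabla\phi_l}.
\]
Since $u_j$, $f_n$ and $\phi_l$ are orthogonal to polynomials of lower degree, $T_{jnl}$ vanishes unless each of the three indices is at most the sum of the other two.

Tangency gives $|u_j\cdot x|\le C\norm{u_j}_{C^1}(1-|x|^2)$. We combine this with the decomposition $u_j=(1-|x|^2)u_j+(u_j\cdot x)x+(u_j\cdot x^\perp)x^\perp$ and with \eqref{dirichlet} to obtain
\[
|T_{jnl}|\le C(1+n)\norm{u_j}_{C^1}\norm{f_n}\norm{\phi_l}.
\]
We use this bound when $j\le n$, in which case $|l-n|\le j$ and $l\le2n$. When $j>n$, we have $|l-j|\le n$ and $l\le2j$, and we use instead
\[
|T_{jnl}|\le C\norm{u_j}\norm{f_n}_{C^1}\norm{\phi_l}.
\]
The Cauchy--Schwarz inequality now gives
\[
\sum_{j,n,l}(1+l)^{k-1}|T_{jnl}|\le C_k\Big(\norm f_k\sum_j(1+j)\norm{u_j}_{C^1}+\norm u_k\sum_n(1+n)\norm{f_n}_{C^1}\Big)\norm\phi .
\]
By \eqref{embed}, this proves the first inequality in \eqref{transport}.

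For the second, take $\phi=f$. Then $T_{jnl}=-T_{jln}$, so
\[
\scal{u\cdot\nabla f}f_k=\sum_j\sum_{n<l}\big((1+l)^{2k}-(1+n)^{2k}\big)T_{jnl}.
\]
The weight is at most $C_k\,j(1+n)^{k-1}(1+l)^k$ if $j\le n$, and at most $C_k(1+j)^k(1+l)^k$ if $j>n$. The same summation bounds the result by
\[
C_k\Big(\norm f_k\sum_j(1+j)^2\norm{u_j}_{C^1}+\norm u_k\sum_n(1+n)\norm{f_n}_{C^1}\Big)\norm f_k\le C_kD\norm f_k .
\]

Finally, let $\eta_\tau$ be the flow of $u$. Differentiating $F[X\circ\eta_\tau]=F[X]\circ\eta_\tau$ at $X=\id$ in the direction $h$ gives $DF[\eta_\tau](h\circ\eta_\tau)=-(Kh)\circ\eta_\tau$. The derivative of this identity at $\tau=0$ is \eqref{commutator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $U_0=(X_0-\id,V_0-se_1)$. For $M\ge1$, consider the ordinary differential equation
\begin{equation}\label{galerkin}
\partial_tU=\cL U+S_M\big(\cN(U)-u\cdot\nabla U\big),\qquad U(0)=S_MU_0,
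\end{equation}
on $\cP_M^4$. Its solution can be continued as long as $\norm U_7\le\eps_1/2$. All constants below are independent of $M$.

\medskip\noindent\emph{Step 1: High norms.}
Put $a(t)=(1+t)^2\norm{U(t)}_7$, and suppose that
\begin{equation}\label{small}
\sup_{[0,T]}\norm U_7\le\eps_1/2,\qquad\int_0^Ta(t)\dd t\le1 .
\end{equation}
We claim that for every $l\ge7$ with $U_0\in H_l$,
\begin{equation}\label{high}
E_l(U(t))+(1+t)^{-1}\norm{U(t)}_l\le C_l\norm{U_0}_l\qquad\text{on }[0,T].
\end{equation}

Pair \eqref{galerkin} with $(Kh,w)$ in $H_l$. The projection $S_M$ drops out, and the contribution of $\cL$ is non-positive. The contributions of $\cN$ and $u\cdot\nabla w$ are bounded by \eqref{tame} and \eqref{transport}. For the remaining term, \eqref{commutator} gives
\[
2\scal{u\cdot\nabla h}{Kh}_l=\big(\scal{u\cdot\nabla h}{Kh}_l+\scal{u\cdot\nabla Kh}h_l\big)+2\scal{F_2(u,h)}h_l .
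\]
We estimate the bracket by applying \eqref{transport} to $h+Kh$, $h$ and $Kh$. We estimate $F_2(u,h)$ by applying Lemma \ref{l-tame} to $u\pm h$. Pairing the first row of \eqref{galerkin} with $h$ as well, we arrive at
\[
\frac{\mathrm d}{\mathrm dt}E_l^2\le C_l\norm U_7\norm U_l^2,\qquad
\frac{\mathrm d}{\mathrm dt}\norm h_l\le E_l+C_l\norm U_7\norm U_l .
\]
Let $y(t)$ be the supremum of $E_l(U(\tau))+(1+\tau)^{-1}\norm{h(\tau)}_l$ over $\tau\le t$. Then $\norm{U(t)}_l\le(1+t)y(t)$. Integrating both inequalities and using $\int a\le1$, we get
\[
y(t)^2\le C_l\norm{U_0}_l^2+C_l\int_0^ta(\tau)y(\tau)^2\dd\tau .
\]
Gronwall's lemma proves \eqref{high}.

\medskip\noindent\emph{Step 2: Decay.}
By \eqref{tame} and \eqref{transport}, the nonlinear term in \eqref{galerkin} is bounded in $H_8$ by $C\norm U_7\norm U_9$. Apply Duhamel's formula on $[t/2,t]$. Under \eqref{small}, Lemma \ref{l-decay} and \eqref{high} give, for $l\ge k$,
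\begin{equation}\label{duhamel}
\norm{U(t)}_7\le C_l'(1+t)^{-\gamma_l}\norm{U_0}_l+C\int_{t/2}^t\norm{U(\tau)}_7\norm{U(\tau)}_9\dd\tau .
\end{equation}
Let $A=4\max(1,C_k')$, and suppose that
\begin{equation}\label{boot}
\norm{U(t)}_7\le A\eps(1+t)^{-\gamma_k}
\end{equation}
on $[0,T]$. Since $\gamma_k>3$, condition \eqref{small} holds if $\eps_0$ is small. Since $k>13$, interpolation and \eqref{high} give
\begin{equation}\label{interp}
\norm{U(t)}_9\le\norm{U(t)}_7^{2/3}\norm{U(t)}_{13}^{1/3}\le CA\eps(1+t)^{-5/3}.
\end{equation}
The integral in \eqref{duhamel} is then at most $CA^2\eps^2(1+t)^{-\gamma_k}$. For small $\eps_0$, we recover \eqref{boot} with $A/2$ in place of $A$. By continuity, the solution of \eqref{galerkin} is global, and \eqref{high}--\eqref{interp} hold for all times.

Suppose in addition that $U_0\in H_l$ for some $l>k$. By \eqref{duhamel} and \eqref{interp}, any decay exponent $\gamma$ for $\norm U_7$ improves to $\min(\gamma_l,\gamma+2/3)$. After finitely many steps we obtain $\norm{U(t)}_7=O(t^{-\gamma_l})$, with no smallness required in $H_l$.

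\medskip\noindent\emph{Step 3: Convergence to a flock.}
On bounded time intervals, the solutions of \eqref{galerkin} are bounded in $H_k$ and Lipschitz in time with values in $H_{k-1}$. The embedding $H_k\subset H_{k-1}$ is compact. Hence, as $M\to\infty$, a subsequence converges in $H_{k-1}$, locally uniformly in time. The terms $\cN(U)$ and $u\cdot\nabla U$ converge in $C^0$ and are bounded in $H_{k-1}$, so they converge in $H_{k-2}$. The limit $U\in C^1([0,\infty);H_{k-2})$ solves \eqref{reduced} and satisfies the bounds above. Lemma \ref{l-change} gives a global classical solution $X$, which is unique by Lemma \ref{l-unique}.

By \eqref{embed}, $\norm u_{C^2}\le C\eps(1+t)^{-\gamma_k}$. Differentiating $\dot\eta=u\circ\eta$ twice in $x$ and using Gronwall's lemma, we get $\norm{\eta-\id}_{C^2}\le C\eps$ and $\norm{\dot\eta}_{C^2}\le C\eps(1+t)^{-\gamma_k}$. So $\eta$ converges in $C^2$ to a relabelling $\eta_\infty$.

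Averaging the $e_2$ component of the equation for $w$ gives $\dot\Omega=-\Omega+O(\norm U_7^2)$. Therefore $|\Omega|\le C\eps(1+t)^{-2\gamma_k}$, and $\varphi$ has a limit with $|\varphi-\varphi_\infty|\le C\eps(1+t)^{-\gamma_k}$. Put
\[
m=sR(\varphi_\infty)e_1,\qquad\eta^*=R(\varphi_\infty)\eta_\infty,\qquad x^*=\int_0^\infty(\dot x_c-m)\dd t .
\]
These parameters satisfy the stated bounds. The formulas in Lemma \ref{l-change} give the first estimate in \eqref{rates} and show that $X-tm\to x^*+\eta^*$. Integrating the first estimate from $t$ to infinity gives the second. For smooth data, the same argument applies with every $\gamma_l$.

\medskip\noindent\emph{Step 4: Limits on the rate.}
Fix a non-zero real function $\chi\in C_c^\infty(\frac14,\frac34)$. For large $n$, define $w^0\in\cV_n^2$ by
\[
Yw^0=\omega^\perp\sum_j\chi(j/n)\,e^{i(n-1-2j)\theta}.
\]
Then $Kw^0=0$ by \eqref{Kformula}. The Fourier coefficients of the first component are $O(1/n)$, being differences of consecutive values of $\chi$. Those of the second component are averages of consecutive values. All the $\sigma_j$ involved are comparable, so after normalizing $\norm{w^0}=1$ we have $\norm{Qw^0}\le C/n$.

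The linear solution $(h,w)=e^{t\cL}(0,w^0)$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\scal w{w^0}=-2\alpha\scal{Qw}{Qw^0},\qquad4\alpha\int_0^\infty\norm{Qw}^2\dd t\le1 .
\]
Hence $\norm{w(t)}\ge1-C\sqrt t/n\ge\frac12$ at $t=cn^2$.

Now suppose that \eqref{rates} holds with some exponent $\gamma$. For nonlinear solutions, $\norm{w-\mean w}\le\norm{\dot X-m}_{C^0}$. By Duhamel's formula, $U(t)=e^{t\cL}U_0+O(\eps^2)$ in $H_7$ at each fixed time. Take as data small multiples of the real and imaginary parts of $(0,w^0)$, and let their size tend to zero. We obtain $\frac12\le Cn^k(1+cn^2)^{-\gamma}$ for all large $n$, so $\gamma\le k/2$.
\end{proof}

\section{Instability in higher dimensions}

For $d\ge3$, a rotation about the heading is neither damped nor opposed by the potential at linear order. We show that the nonlinear friction cannot remove it either. All agents tend to the speed $s$, but those circling the axis spend part of it on the rotation and fall behind those on the axis.

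\begin{proof}[Proof of Theorem \ref{t-unstable}]
Write $Ax=(0,-x_3,x_2,0,\dots,0)$. By Lemma \ref{l-unique}, $X(t)$ commutes with the rotations of the $(x_2,x_3)$-plane and with the orthogonal maps of the last $d-3$ coordinates. Hence $X(t,0)$ and $\mean{\dot X}$ are multiples of $e_1$.

The density $\rho(t)$ is invariant under the rotations of that plane, and therefore also under its reflections. If $AX(t,x)\ne0$, the reflection with normal $AX(t,x)$ fixes both $\rho(t)$ and the point $X(t,x)$. Thus $AX\cdot F[X]=0$. The angular momentum $\ell=AX\cdot\dot X$ of each agent then satisfies
\[
\dot\ell=\beta(s^2-|\dot X|^2)\,\ell,\qquad\ell(0,x)=\eps|Ax|^2 .
\]
By (A2), $\log|\ell(0)|$ is $\hr$-integrable, and so is $\log|\ell(t)|$ for every $t$. By (A1) and (A2), the energy
\[
\mathcal H=\frac12\norm{\dot X}^2+\frac12\iint W(X(x)-X(y))\hr(x)\hr(y)\dd x\dd y
\]
is finite and can be differentiated under the integral, with $\dot{\mathcal H}=\beta\mean{(s^2-|\dot X|^2)|\dot X|^2}$. Consequently,
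\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\big(\mathcal H-s^2\mean{\log|\ell|}\big)=-\beta\norm f^2,\qquad f=|\dot X|^2-s^2 .
\end{equation}

Suppose that the diameter of the support is bounded. Then the potential energy is bounded below. Since $AX(t,0)=0$, we also have $|\ell|\le|AX||A\dot X|\le C|A\dot X|$. Jensen's inequality and \eqref{lyap} give
\[
\frac12\norm{\dot X(t)}^2-s^2\log\norm{A\dot X(t)}+\beta\int_0^t\norm f^2\dd\tau\le C .
\]
As $\norm{A\dot X}\le\norm{\dot X-\mean{\dot X}}\le\norm{\dot X}$, we conclude that
\begin{equation}\label{swirl}
\norm{\dot X-\mean{\dot X}}^2\ge c>0\quad\text{for all }t,\qquad\int_0^\infty\norm f^2\dd t<\infty .
\end{equation}
This proves (i).

Now suppose that a constant $L$ as in (ii) exists. The bi-Lipschitz bound controls the diameter, so \eqref{swirl} holds. It also bounds $F[X]$ uniformly, because $|\nabla W(z)|\le C|z|^{b+1-d}$ on bounded sets. By \eqref{lagr}, $\dot X$ and $\ddot X$ are then uniformly bounded. So $\norm f^2$ is Lipschitz and integrable in time, and it tends to zero.

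The functions $f(t)\circ\eta_t$ are uniformly Lipschitz on $B$, and $\hr\ge C^{-1}$. Hence $f\to0$ uniformly. For the agent on the axis, this means that $\dot X(t,0)$ converges to $se_1$ or to $-se_1$. On the other hand, \eqref{swirl} gives
\[
\limsup_{t\to\infty}|\mean{\dot X}|^2=\limsup_{t\to\infty}\big(\norm{\dot X}^2-\norm{\dot X-\mean{\dot X}}^2\big)\le s^2-c .
\]
Thus $|X(t,0)-\mean{X(t)}|\to\infty$, which contradicts the bound on the diameter.
\end{proof}

\section{Conclusions}

For the potentials \eqref{pot}, attraction, repulsion and speed regulation are enough to restore a slightly perturbed planar flock in the hydrodynamic model. The interaction converts every internal transverse motion into a longitudinal one, which is then damped. This conversion is slow on fine scales, so the exponential rate of the particle theory is replaced by a rate that depends on regularity. In three or more dimensions the swirl about the heading escapes this mechanism, and radial flocks filling a ball are unstable.

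Two questions are not settled here. Theorem \ref{t-main} relies on the polynomial structure of \eqref{pot}, and it does not cover Morse-type potentials in the plane. It also concerns smooth monokinetic perturbations only. Stability under general kinetic perturbations, and estimates for \eqref{micro} that are uniform in both $N$ and time, remain open.

\end{document}
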